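\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\begin{document}
\begin{center}
{\large\bf Analysis of the triply heavy baryon states with Coulomb-resummed QCD sum rules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We resum the Coulomb terms in the QCD sum rules for the $\frac12^\pm$ and $\frac32^\pm$ triply heavy baryon states. At leading power in the quark velocity, and for unequal as well as equal quark masses, we obtain in closed form the $\mathcal O(\alpha_s^2)$ perturbative term and the $\mathcal O(\alpha_s)$ correction to the gluon condensate term. For positive parity we also prove upper and lower bounds on the Coulomb terms summed to all orders. With the parameters fixed on mesons, the sum rules give all twelve masses without a continuum threshold, with estimated uncertainties of $0.05$--$0.06$ GeV.
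\end{abstract}

\section{Introduction}

Hadrons with two heavy quarks are now well within experimental reach. The LHCb collaboration has observed the $\Xi_{cc}^{++}$ \cite{Xicc} and the orbitally excited $B_c$ mesons \cite{Bc1P}, and the ATLAS collaboration has observed the $B_c^*$ at $6.339$ GeV \cite{ATLAS}. The baryons $\Omega_{ccc}$, $\Omega_{ccb}$, $\Omega_{bbc}$ and $\Omega_{bbb}$ are still missing. They contain no light valence quark, so their masses test directly whether the forces seen in quarkonium also describe three quarks.

Zhang and Huang applied the QCD sum rules \cite{SVZ} to these baryons in Ref.~\cite{ZH}. Wang \cite{W11} separated the two parities by the method of Jido, Kodama and Oka \cite{Jido}, and obtained twelve masses at leading order in $\alpha_s$ with quoted errors of $0.10$--$0.15$ GeV. Those masses move by $0.2$--$1.4$ GeV when the pole masses are replaced by $\overline{\rm MS}$ masses. Later leading-order studies added more general currents and higher condensates \cite{Aliev,W20}; Ref.~\cite{W20} reaches errors of $0.08$--$0.10$ GeV for positive parity, with the renormalization scale chosen separately in each channel. The highest order so far is that of Wu et al.\ \cite{Wu}, who computed the full $\mathcal O(\alpha_s)$ perturbative term for $\Omega_{ccc}(\frac32^+)$ and $\Omega_{bbb}(\frac32^+)$. All these analyses depend on a continuum threshold.

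The quarks in these sum rules are slow, so the expansion parameter is $\alpha_s/v$ and a fixed order is not sufficient. For quarkonium the terms $(\alpha_s/v)^k$ were summed by Voloshin, who also treated the gluon condensate in the Coulomb field, as did Leutwyler \cite{Vol79,Vol95}. The two-body summation has been used for the $B_c$ \cite{Oni} and for the diquark in doubly heavy baryons \cite{KO}. With three heavy quarks the Coulomb problem has no exact solution, and to our knowledge the sum rules have not been resummed. In this article we obtain the following results.
\begin{itemize}
\item The threshold terms of order $\alpha_s$, $\alpha_s^2$ and $\alpha_s\langle\frac{\alpha_sGG}{\pi}\rangle$ are given in closed form for all twelve channels, Eqs.~(\ref{main})--(\ref{fkl}).
\item For positive parity, the sum of the Coulomb terms to all orders is enclosed between two explicit functions, Eq.~(\ref{bounds}). At a typical point of the $\Omega_{bbb}$ Borel window of Ref.~\cite{W11}, it is between $85$ and $90$ times the leading-order term.
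\item The twelve masses are extracted with no continuum threshold and no baryon input, using the minimum prescription of Bell and Bertlmann \cite{BB}.
\end{itemize}
The first two results are exact at leading power in the velocity. The third is a sum rule estimate, whose assumptions are stated in Sect.~3.

The triply heavy baryons have also been studied in quark models \cite{QM}, in potential non-relativistic QCD \cite{AW,Assi}, and in lattice QCD \cite{Meinel,Mathur,Dhindsa}. We improve on the existing sum rules, but we do not reach the $10$--$20$ MeV precision of the best lattice masses, which we use as a check. We know of no lattice result of that precision for the negative-parity $ccb$ and $bbc$ states.

Sect.~2 contains the resummed sum rules, Sect.~3 the numerical analysis, and Sect.~4 the conclusion. The integrals are evaluated in the Appendix.

\section{Resummed QCD sum rules for the triply heavy baryon states}

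We use the currents of Ref.~\cite{W11},
\begin{equation}
J=\epsilon^{ijk}\,Q_i^TC\gamma_\mu Q_j\,\gamma^\mu\gamma_5Q'_k\,,\qquad
J_\mu=\epsilon^{ijk}\,Q_i^TC\gamma_\mu Q_j\,Q'_k\,,
\end{equation}
where $Q,Q'=c,b$, and $Q'=Q$ is allowed in $J_\mu$. Let $\Pi(p)$ be the two-point function of $J$, or the coefficient of $-g_{\mu\nu}$ in the two-point function of $J_\mu$. At $\vec p=0$ we write ${\rm Im}\,\Pi/\pi=\gamma_0\rho_1+\rho_0$. Then $\rho_1\pm\rho_0$ contains only the states of parity $\pm$ \cite{Jido}, and we define
\begin{equation}
\cM(\tau)=\int_0^\infty dp_0\,(\rho_1\pm\rho_0)\,e^{-p_0\tau}=\lambda_\pm^2e^{-M_\pm\tau}+\cdots,\qquad
R(\tau)=-\frac{d\ln\cM}{d\tau}\,.
\end{equation}
The exact $R(\tau)$ decreases to $M_\pm$ as $\tau\to\infty$. Near the threshold $\Delta=2m_Q+m_{Q'}$, the weight $\exp(-p_0^2/T^2)$ of Ref.~\cite{W11} corresponds to $\tau=2\Delta/T^2$.

The quark velocity is $v\sim(m_Q\tau)^{-1/2}$. We count $\alpha_s/v$ as of order one, and drop corrections of relative order $\alpha_s$ and $v^2$. At this accuracy the dynamics is spin independent, with the Hamiltonian \cite{Vol79}
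\begin{equation}\label{H}
H=\sum_i\frac{\vec p_i^{\,2}}{2m_i}+\sum_{i<j}\frac{\alpha_s\,T_i\cdot T_j}{r_{ij}}-g_s\,\vec d^{\,a}\cdot\vec E^a,\qquad
\vec d^{\,a}=\sum_iT_i^a\,\vec r_i\,.
\end{equation}
The vacuum field is constant, with $\langle g_s^2E_k^aE_l^b\rangle=-\frac{\pi^2}{24}\cG\,\delta^{ab}\delta_{kl}$ and $\cG=\langle\frac{\alpha_sGG}{\pi}\rangle$. In the color singlet $T_i\cdot T_j=-\frac23$ for $i\ne j$.

Let quarks 1 and 2 be the identical ones, and let $\mu_p$ be the reduced mass of the pair $p=(ij)$. We introduce the Jacobi coordinates $x=(\vec\rho,\vec\lambda)$,
\begin{equation}
\vec\rho=\sqrt{\frac{m_Q}{2}}\,(\vec r_1-\vec r_2)\,,\qquad
\vec\lambda=\sqrt{\frac{2m_Qm_{Q'}}{\Delta}}\left(\vec r_3-\frac{\vec r_1+\vec r_2}{2}\right).
\end{equation}
The kinetic energy is $-\frac12\nabla_x^2$, and $\vec x_p\equiv\sqrt{\mu_p}\,\vec r_{ij}=u_p\cdot x$ with the planar unit vectors
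\begin{equation}
u_{12}=(1,0)\,,\qquad u_{31},u_{23}=\left(-\kappa,\pm\sqrt{1-\kappa^2}\right),\qquad
\kappa^2=\frac{m_{Q'}}{2(m_Q+m_{Q'})}\,.
\end{equation}
The singlet potential is $-\sqrt2\sum_pg_p/|\vec x_p|$. Here and below
\begin{equation}
g_p=\frac{\alpha_s}{3}\sqrt{2\mu_p}\,,\qquad z_p=g_p\sqrt\tau\,,\qquad c_{pq}=u_p\cdot u_q\,.
\end{equation}

We now expand the currents in the quark momenta. The positive-parity components start without derivatives, so $\cM$ is proportional to $e^{-\Delta\tau}$ times the kernel $K(x,x';\tau)$ of $e^{-\tau H}$ at $x=x'=0$. The negative-parity components start with one momentum. In the Dirac representation $C\gamma_k$ is block diagonal, so $Q^TC\gamma_kQ$ has no term linear in the momenta. The linear term of $Q^TC\gamma_0Q$ has the symmetric spin structure $\sigma_2\vec\sigma$, and Fermi statistics then allows only $\vec p_1+\vec p_2=-\vec p_3$. The small component of $Q'$ also gives $\vec p_3$. Hence the currents excite only the coordinate $\vec\lambda$, and the kernel is replaced by
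\begin{equation}\label{Pwave}
\nabla_\xi\cdot\nabla_{\xi'}K(e\vec\xi,e\vec\xi';\tau)\big|_{\xi=\xi'=0}\,,\qquad e=(0,1)\,.
\end{equation}
We keep the planar vector $e$ general, because $e=(1,0)$ describes the $\rho$-mode states, which need a current with a derivative inside the diquark. For three identical quarks, the bilinear form in $e$ defined by Eq.~(\ref{Pwave}) is permutation invariant and therefore isotropic, so the exchange contractions change only the normalization.

Both parities are covered by one formula if we set $e=0$ for positive parity. We write $a_p=e\cdot u_p$. The free kernel is $(2\pi\tau)^{-3}\exp(-|x-x'|^2/2\tau)$, and the Feynman--Kac formula gives
\begin{gather}
\cM=N\,\tau^{-n}e^{-\Delta\tau}\,(\Phi+\Phi_\cG)\,,\qquad
\Phi=\cD\,\E\,e^{W}, \label{FK}\\
W=\sqrt2\sum_pz_p\int_0^1\frac{ds}{|\vec x_p(s)|}\,,\qquad
\cD=\left(1+\tfrac13\nabla_\xi\cdot\nabla_{\xi'}\right)_{\xi=\xi'=0}\,. \nonumber
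\end{gather}
Here $n=3$ for positive and $n=4$ for negative parity, $N$ does not depend on $\tau$, and $\Phi_\cG$ is the condensate term. The average $\E$ is over six-dimensional Brownian paths that run from $e\vec\xi$ to $e\vec\xi'$ in unit time.

The mean of $W$ is large but its fluctuations are small, so we expand the logarithm of $\cM$. The calculation in the Appendix gives
\begin{equation}\label{main}
\ln\frac{\cM}{N}=-\Delta\tau-n\ln\tau+2A\sqrt\tau+B\tau-G\tau^3\left(1-D\sqrt\tau\right)
+\mathcal O\left(\alpha_s^3,\alpha_s^2\cG,\cG^2\right),
\end{equation}
where, with $G_p=\pi^2\cG/(288\mu_p)$,
\begin{align}
A&=\sqrt\pi\sum_pg_p\left(1-\frac{a_p^2}{3}\right),\qquad G=\sum_pG_p\left(1+2a_p^2\right),\label{AG}\\
B&=2\pi\sum_{p,q}g_pg_q\left\{f(c_{pq})-1-\frac{a_p^2+a_q^2}{3}\left[k(c_{pq})-1\right]
+\frac{a_pa_q}{3}\,l(c_{pq})-\frac{a_p^2a_q^2}{9}\right\},\label{B}\\
GD&=\sqrt\pi\sum_pG_p\left\{\frac{3(9+43a_p^2)}{64}\,g_p
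+\sum_qg_q\left[\frac{c_{pq}^2(1-a_q^2)}{4}-\frac43a_pa_q(a_pa_q-c_{pq})\right]\right\}.\label{D}
\end{align}
The sums include $q=p$. For $c=\sin\theta$ with $|\theta|\le\pi/2$, the three functions are
\begin{gather}
f=\frac{\theta}{c}\left(1-\frac{4\theta^2}{3\pi^2}\right),\qquad
k=\frac{1-4\theta^2/\pi^2}{\cos\theta}\,,\nonumber\\
l=\frac{2(k-f)}{c}+\frac{2}{\pi^2}\left(2\theta-\frac{\theta-c\cos\theta}{c^2}\right).\label{fkl}
\end{gather}
In particular $f(1)=\frac\pi3$, $k(1)=\frac4\pi$ and $l(1)=\frac9\pi-\frac{2\pi}3$. For $\Omega_{QQQ}(\frac32^+)$, for example, $\Phi=1+6\sqrt\pi\,z+\frac{158\pi^2}{27}z^2+\cdots$.

The same formulas describe a meson. There is then one pair, with $(a,n)=(0,\frac32)$ for the $S$-wave and $(1,\frac52)$ for the $P$-wave. The color factor doubles $G_p$, and doubles $g_p$ everywhere except in the first term of Eq.~(\ref{D}). With $\gamma=2z$ this gives three checks.
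\begin{itemize}
\item The $S$-wave series $1+2\sqrt\pi\gamma+\frac{2\pi^2}{3}\gamma^2$ agrees with Eq.~(\ref{F3}) below.
\item The $P$-wave series $1+\frac43\sqrt\pi\gamma+\frac23(1+\frac{\pi^2}{3})\gamma^2$ agrees with the Laplace transform of the known density $E^{3/2}(1+\eta^2)\,2\pi\eta/(1-e^{-2\pi\eta})$, where $\eta=\gamma/\sqrt{E\tau}$.
\item The $S$-wave condensate term carries the factor $1-\frac{59\sqrt\pi}{128}\gamma=1-0.82\gamma$. The all-order two-body factor is known to be close to $e^{-0.8\gamma}$ for $\gamma\le1.5$ \cite{Vol95,Oni}.
\end{itemize}

For positive parity we can control the Coulomb terms to all orders. Define $F_d(z)=\E\exp(\sqrt2\,z\int_0^1ds/|x(s)|)$ for closed paths from the origin in $d$ dimensions. This is the Laplace transform of the spectral density at the origin of the $d$-dimensional hydrogen problem, divided by its free value. The case $d=3$ is Voloshin's function \cite{Vol95}, and the radial equation for $d=6$ is the usual one with $\ell=\frac32$:
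\begin{align}
F_3(z)&=1+2\sqrt\pi\,z+4\sqrt\pi\sum_{j\ge2}\frac{\zeta(j)\,z^j}{\Gamma(\frac{j-1}{2})}\,,\label{F3}\\
F_6(z)&=\int_0^\infty\frac{dt\,e^{-t}P(t)}{1+e^{-2\pi z/\sqrt t}}
+\sum_{\nu=\frac52,\frac72,\ldots}\frac{2z^2}{\nu^3}\,P\!\left(-\frac{z^2}{\nu^2}\right)e^{z^2/\nu^2},
\end{align}
with $P(t)=(t+4z^2)(t+\frac49z^2)$. For all quark masses, all $\alpha_s\geq0$ and all $\tau>0$, we claim that
\begin{equation}\label{bounds}
F_6\Big(\frac{16}{3\pi}\sum_pz_p\Big)\ \le\ \Phi\ \le\ \prod_p\left[F_3\Big(\frac{z_p}{w_p}\Big)\right]^{w_p},
\qquad w_{ij}=\frac{m_i+m_j}{\Delta}\,.
\end{equation}

To prove the lower bound, note that the path measure is invariant under a rotation $O\in O(6)$ of the whole path. Averaging over $O$ and using Jensen's inequality gives $\E\,e^{W}\ge\E\exp\langle W[Ox]\rangle_O$. The mean of $|x|/|\vec x_p|$ over the five-sphere is the ratio of the Gaussian means of $1/|x|$ in three and six dimensions, namely $\sqrt{2/\pi}\big/\frac{3\sqrt\pi}{8\sqrt2}=\frac{16}{3\pi}$. This gives the left side of Eq.~(\ref{bounds}).

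For the upper bound we use the geometric Brascamp--Lieb inequality \cite{BL} in the following form. Let $X=(X_1,X_2)$ consist of two independent standard Gaussian vectors of the same dimension, and let the planar unit vectors $u_p$ and weights $w_p>0$ satisfy $\sum_pw_pu_pu_p^T=1$. Then, for nonnegative functions $\phi_p$,
\begin{equation}\label{BLeq}
\E\prod_p\phi_p(u_p\cdot X)^{w_p}\le\prod_p\left[\E\,\phi_p(u_p\cdot X)\right]^{w_p}.
\end{equation}
Our weights satisfy the condition, because $|x|^2=\sum_{i<j}m_im_jr_{ij}^2/\Delta=\sum_pw_p|\vec x_p|^2$. Write $W=\sum_pW_p$, replace $1/|\vec x_p|$ by $\min(1/|\vec x_p|,L)$, and replace the time integral by a Riemann sum. The sampled paths $\vec\rho(s)$ and $\vec\lambda(s)$ are independent Gaussian vectors with the same covariance, so one linear map makes both standard. Eq.~(\ref{BLeq}) therefore applies with $\phi_p=e^{W_p/w_p}$. We remove the discretization by dominated convergence, and then let $L\to\infty$ by monotone convergence. Each $\vec x_p(s)$ is a closed three-dimensional Brownian path, so $\E\,e^{W_p/w_p}=F_3(z_p/w_p)$. This completes the proof.

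For $\tau\to\infty$ the two sides of Eq.~(\ref{bounds}) give the known hypercentral and Hall--Post bounds on the binding energy \cite{HP}; Eq.~(\ref{bounds}) extends them to the correlation function at finite $\tau$. Path-integral inequalities were applied to baryon masses by Lieb \cite{Lieb}.

For equal masses the bounds have the following values.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$z$ & $\ln(1+6\sqrt\pi z)$ & $2A\sqrt\tau+B\tau$ & $\ln\Phi$ from Eq.~(\ref{bounds})\\ \hline
$0.4$ & $1.66$ & $4.45$ & $4.44-4.49$\\ \hline
$0.8$ & $2.25$ & $9.28$ & $9.36-9.55$\\ \hline
\end{tabular}
\end{center}
The value $z=0.4$ corresponds to the $\Omega_{bbb}$ window of Ref.~\cite{W11} with $\alpha_s=0.35$. There $85<\Phi<90$, while the series for $\Phi$ truncated at orders $\alpha_s^0$, $\alpha_s$ and $\alpha_s^2$ gives $1$, $5.3$ and $14.5$. These numbers refer to the pole scheme; with $\overline{\rm MS}$ masses much of the factor is traded for a smaller $\Delta$. By contrast, Eq.~(\ref{main}) reproduces $\ln\Phi$ within $3\%$ even at $z=0.8$. For negative parity the derivatives in $\cD$ spoil positivity, and we have no counterpart of Eq.~(\ref{bounds}).

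\section{Numerical results and discussions}

Three assumptions are needed to pass from Eq.~(\ref{main}) to masses. First, we replace $1-D\sqrt\tau$ by $e^{-D\sqrt\tau}$, as the two-body result suggests. Then
\begin{equation}\label{R}
R(\tau)=\Delta+\frac n\tau-\frac{A}{\sqrt\tau}-B+G\tau^2\left(3-\frac{D\sqrt\tau}{2}\right)e^{-D\sqrt\tau}.
\end{equation}
Second, we identify the mass with the value of $R$ at its first minimum $\tau_0$ \cite{BB}, for mesons and baryons alike. Third, we treat $\alpha_s$, $\cG$ and the quark masses as effective parameters, and let $\cG$ depend on the flavors of the pair.

The third assumption is needed because $\tau_0$ is large, $6$--$9\,{\rm GeV}^{-1}$. The running of the coupling and the higher condensates are not negligible there, and the condensate term in $\ln\cM$ reaches $0.75$. For charm, the non-Coulombic corrections are also known to matter \cite{IZ}. We therefore use Eq.~(\ref{R}) only to relate baryons to mesons. For positive parity, each of $\Delta$, $A$ and $G$ is exactly half the sum of its values for the three corresponding $S$-wave mesons. The same holds to first order for any omitted pair potential that is half as strong in the baryon as in the meson. This is the familiar one-half rule of potential models \cite{HP,Lieb}, and it makes the ambiguity of the pole mass cancel from $\Delta$.

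We take $\alpha_s=0.4\pm0.1$, and use $m_c=1.5$ GeV and $m_b=4.8$ GeV in $\mu_p$ and $\kappa$. The splittings $M_P-M_S$ between the $1^3P_J$ center of gravity and the $1^3S_1$ state are $0.428$ GeV for $c\bar c$ and $0.440$ GeV for $b\bar b$ \cite{PDG}. For $c\bar b$ the center of gravity has not been measured, and we take $(0.42\pm0.02)$ GeV, which covers both values and is compatible with Refs.~\cite{Bc1P,ATLAS}. These splittings fix
\begin{equation}
\cG_{cc}=0.0151\,{\rm GeV}^4,\qquad\cG_{cb}=0.0202\,{\rm GeV}^4,\qquad\cG_{bb}=0.0372\,{\rm GeV}^4.
\end{equation}
For comparison, Refs.~\cite{W11,Wu} use $0.012$ and $0.037\,{\rm GeV}^4$, respectively. The masses $M_{J/\psi}=3.097$ GeV and $M_\Upsilon=9.460$ GeV then fix the quark masses in $\Delta$ to be $2m_c=3.0465$ GeV and $2m_b=9.7053$ GeV. The resulting $B_c^*$ mass is $6.335$ GeV, against the measured $6.339$ GeV.

No parameter is left for the baryons. Table 1 lists the coefficients and the minima, and each row can be checked by substitution in Eq.~(\ref{R}).

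\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|r|r|}\hline\hline
 & $n$ & $A$ & $B$ & $10^3G$ & $D$ & $\tau_0$ & $R(\tau_0)-\Delta$ & $M$\\ \hline
$c\bar c\,(S)$ & $3/2$ & 0.5789 & 0.0316 & 1.380 & 0.2668 & 6.4 & $0.051$ & 3.097\\
$c\bar c\,(P)$ & $5/2$ & 0.3859 & 0.0072 & 4.140 & 0.2352 & 5.8 & $0.478$ & 3.525\\
$c\bar b\,(S)$ & $3/2$ & 0.7146 & 0.0482 & 1.211 & 0.3294 & 6.6 & $-0.041$ & 6.335\\
$c\bar b\,(P)$ & $5/2$ & 0.4764 & 0.0110 & 3.634 & 0.2903 & 6.4 & $0.379$ & 6.755\\
$b\bar b\,(S)$ & $3/2$ & 1.0355 & 0.1012 & 1.062 & 0.4773 & 6.1 & $-0.245$ & 9.460\\
$b\bar b\,(P)$ & $5/2$ & 0.6904 & 0.0230 & 3.187 & 0.4207 & 8.0 & $0.195$ & 9.900\\ \hline
$ccc\,(+)$ & 3 & 0.8683 & 0.0322 & 2.070 & 0.2306 & 7.2 & $0.216$ & 4.786\\
$ccb\,(+)$ & 3 & 1.0040 & 0.0440 & 1.901 & 0.2690 & 7.6 & $0.124$ & 8.023\\
$bbc\,(+)$ & 3 & 1.2324 & 0.0662 & 1.743 & 0.3262 & 7.9 & $-0.014$ & 11.214\\
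$bbb\,(+)$ & 3 & 1.5533 & 0.1030 & 1.594 & 0.4126 & 8.0 & $-0.200$ & 14.358\\ \hline
$ccc\,(-)$ & 4 & 0.7236 & 0.0179 & 4.140 & 0.2340 & 6.7 & $0.573$ & 5.143\\
$ccb\,(-,\lambda)$ & 4 & 0.8566 & 0.0256 & 3.401 & 0.2798 & 7.6 & $0.427$ & 8.327\\
$ccb\,(-,\rho)$ & 4 & 0.8168 & 0.0236 & 4.204 & 0.2620 & 6.9 & $0.512$ & 8.411\\
$bbc\,(-,\lambda)$ & 4 & 1.0225 & 0.0381 & 3.877 & 0.3034 & 7.3 & $0.367$ & 11.596\\
$bbc\,(-,\rho)$ & 4 & 1.0314 & 0.0371 & 3.093 & 0.3612 & 8.9 & $0.272$ & 11.500\\
$bbb\,(-)$ & 4 & 1.2944 & 0.0572 & 3.187 & 0.4187 & 9.2 & $0.130$ & 14.688\\ \hline\hline
\end{tabular}
\end{center}
\caption{Coefficients of Eq.~(\ref{R}), positions of the minima, and masses, in the appropriate powers of GeV.}
\end{table}

To estimate the uncertainties we consider equal quark masses and write
\begin{equation}
M_\pm=\frac32M_S+r_\pm\,(M_P-M_S)\,.
\end{equation}
By dimensional analysis $r_\pm$ depend only on $G_p/g_p^6$, or equivalently on $(M_P-M_S)/g_p^2$. The dependence is weak:
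\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$2G_p/g_p^6$ & 480 & 72.8 & 16.5 & 1.71 & 0.25\\ \hline
$(M_P-M_S)/g_p^2$ & 29.5 & 16.0 & 10.1 & 5.2 & 3.3\\ \hline
$r_+$ & 0.320 & 0.329 & 0.341 & 0.381 & 0.456\\ \hline
$r_-$ & 1.180 & 1.162 & 1.147 & 1.132 & 1.154\\ \hline
\end{tabular}
\end{center}
As $\alpha_s$ goes from $0.3$ through $0.4$ to $0.5$, the second row takes the values $28.5$, $16.0$, $10.3$ for charm and $9.2$, $5.2$, $3.3$ for bottom.

The minimum prescription can be tested in two limits. For harmonic pair forces obeying the one-half rule, $\cM\propto e^{-\Delta\tau}(\sinh\omega\tau)^{-n}$, and the baryon frequency is $\sqrt3/2$ times the meson one. To first order in the potential $R-\Delta=n/\tau+n\omega^2\tau/3$, whose minimum is $2/\sqrt3$ times the exact energy in every channel. The prescription thus gives the exact ratios, $r_+=0.348$ and $r_-=1.214$. For pure Coulomb forces the minimum of $R-\Delta$ is $-A^2/4n-B$, which gives $r_+=0.55$. The numerical ratio $1.07$ of the baryon and meson binding energies \cite{AW} gives $r_+=0.57$.

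We include four sources of uncertainty, quoted in GeV for positive and negative parity respectively.
\begin{itemize}
\item The variation of $\alpha_s$ gives at most $0.033$ and $0.010$.
\item For the form of the nonperturbative term, we take the largest shift caused by using the oscillator values of $r_\pm$, which is $0.015$ and $0.036$.
\item For the spin-dependent and relativistic terms, we take $0.033$ for both parities. This is the largest shift caused by using the spin-averaged $1S$ masses in place of the vector masses.
\item The $c\bar b$ splitting gives about $0.01$ and up to $0.03$ in the mixed-flavor channels.
\end{itemize}
The sums in quadrature are $0.05$ GeV and $0.06$ GeV, and we assign them to all flavors. They are estimates and not rigorous bounds.

\begin{table}[t]
\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|c|}\hline\hline
 & This work & \cite{W11} & \cite{W20} & \cite{Wu} & Lattice \cite{Meinel,Mathur,Dhindsa}\\ \hline
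$\Omega_{ccc}(\frac32^+)$ & $4.79\pm0.05$ & $4.99\pm0.14$ & $4.81\pm0.10$ & $4.53^{+0.26}_{-0.11}$ & 4.793\\ \hline
$\Omega_{ccb}(\frac12^+)$ & $8.02\pm0.05$ & $8.23\pm0.13$ & $8.02\pm0.08$ & & 8.005\\ \hline
$\Omega_{ccb}(\frac32^+)$ & $8.02\pm0.05$ & $8.23\pm0.13$ & $8.03\pm0.08$ & & 8.026\\ \hline
$\Omega_{bbc}(\frac12^+)$ & $11.21\pm0.05$ & $11.50\pm0.11$ & $11.22\pm0.08$ & & 11.194\\ \hline
$\Omega_{bbc}(\frac32^+)$ & $11.21\pm0.05$ & $11.49\pm0.11$ & $11.23\pm0.08$ & & 11.211\\ \hline
$\Omega_{bbb}(\frac32^+)$ & $14.36\pm0.05$ & $14.83\pm0.10$ & $14.43\pm0.09$ & $14.27^{+0.33}_{-0.32}$ & 14.371\\ \hline
$\Omega_{ccc}(\frac32^-)$ & $5.14\pm0.06$ & $5.11\pm0.15$ & & & 5.094\\ \hline
$\Omega_{ccb}(\frac12^-)$ & $8.33\pm0.06$ & $8.36\pm0.13$ & & & \\ \hline
$\Omega_{ccb}(\frac32^-)$ & $8.33\pm0.06$ & $8.36\pm0.13$ & & & \\ \hline
$\Omega_{bbc}(\frac12^-)$ & $11.60\pm0.06$ & $11.62\pm0.11$ & & & \\ \hline
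$\Omega_{bbc}(\frac32^-)$ & $11.60\pm0.06$ & $11.62\pm0.11$ & & & \\ \hline
$\Omega_{bbb}(\frac32^-)$ & $14.69\pm0.06$ & $14.95\pm0.11$ & & & 14.71\\ \hline\hline
\end{tabular}
\end{center}
\caption{Masses in GeV from the sum rules, and central values from lattice QCD. Our negative-parity $ccb$ and $bbc$ entries are the $\lambda$-modes. Ref.~\cite{Wu} also finds $4.75$--$4.80$ GeV for $\Omega_{ccc}$ at larger renormalization scales, and prefers that range.}
\end{table}

Table 2 compares the masses with earlier work. The six positive-parity values lie within about $0.02$ GeV of the lattice results, and the two negative-parity values that can be compared lie within $0.05$ GeV. The splitting between the parities is $0.36$ GeV for $ccc$ and $0.33$ GeV for $bbb$. The lattice gives $0.30$ and $0.34$ GeV, whereas Ref.~\cite{W11} gives $0.12$ GeV for both. The states of spin $\frac12$ and $\frac32$ are degenerate at our order. We do not quote pole residues, since they depend exponentially on the effective coupling.

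For the $\rho$-modes we find $(8.41\pm0.06)$ GeV in the $ccb$ system and $(11.50\pm0.06)$ GeV in the $bbc$ system. The latter lies about $0.1$ GeV below the $\lambda$-mode, an ordering familiar from quark models \cite{QM}. Thus the local currents $J$ and $J_\mu$ do not interpolate the lowest negative-parity $bbc$ states at leading order in the velocity.

\section{Conclusion}

We have extended the parity-projected sum rules for the triply heavy baryons to second order in the Coulomb interaction and to first order in its effect on the gluon condensate, with closed formulas for all twelve channels. For positive parity, two-sided bounds control the Coulomb series to all orders. After calibration on mesons, the sum rules need no continuum threshold. Their estimated uncertainties are about half those of Ref.~\cite{W11}, and they agree with the eight lattice masses in Table 2. The lowest negative-parity mixed-flavor states are predicted at $(8.33\pm0.06)$ GeV for $ccb$ and $(11.50\pm0.06)$ GeV for $bbc$. Reaching lattice precision would require the running-coupling and relativistic corrections, and a treatment of the vacuum field beyond the local condensate.

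\section*{Appendix}

\paragraph{The paths.} Each $\vec x_p(s)$ is Gaussian with mean $a_p[(1-s)\vec\xi+s\vec\xi']$. For $s\le t$, the covariance of equal Cartesian components of $\vec x_p(s)$ and $\vec x_q(t)$ is $c_{pq}\,s(1-t)$. We put $\sigma_s^2=s(1-s)$, and note that $\int_0^1\sigma_s^j\,ds=\pi$, $\frac\pi8$, $\frac{3\pi}{128}$ for $j=-1$, $1$, $3$. For a standard Gaussian vector $\vec X$,
\begin{equation}\label{U}
U(\vec b)\equiv\E\frac{1}{|\vec b+\sigma\vec X|}=\frac{{\rm erf}(b/\sqrt2\sigma)}{b}
=\sqrt{\frac2\pi}\,\frac1\sigma\left(1-\frac{b^2}{6\sigma^2}+\frac{b^4}{40\sigma^4}-\cdots\right).
\end{equation}
Hence $\cD\,\E|\vec x_p(s)|^{-1}=\sqrt{2/\pi}\,(1-a_p^2/3)/\sigma_s$, and $\cD\,\E W=2A\sqrt\tau$.

\paragraph{The second order.} Let $\vec X$ and $\vec Y$ be standard Gaussian vectors with correlation $r$. Using $1/|\vec X|=\sqrt{2/\pi}\int_0^\infty d\beta\,e^{-\beta^2X^2/2}$, we find
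\begin{equation}
\E\frac{1}{|\vec X||\vec Y|}=\frac2\pi\int_0^\infty\!\!\int_0^\infty
\frac{d\beta\,d\beta'}{[1+\beta^2+\beta'^2+(1-r^2)\beta^2\beta'^2]^{3/2}}=\frac2\pi h(r)\,,\qquad
h(r)=\frac{\arcsin r}{r}\,.
\end{equation}
Under a Gaussian average, $\nabla_X\cdot\nabla_Y$ acts as the derivative with respect to the covariance, and $\nabla_X^2$ as twice the derivative with respect to the variance of $\vec X$. They therefore replace $h(r)$ by $h'(r)$ and by $-(1-r^2)^{-1/2}$, respectively.

For $\vec X=\vec x_p(s)/\sigma_s$ and $\vec Y=\vec x_q(t)/\sigma_t$ with $s<t$, we have $r=cy$, where $c=c_{pq}$ and $y=s(1-t)/\sigma_s\sigma_t$. Moreover
\begin{equation}
\nabla_\xi\cdot\nabla_{\xi'}=a_p^2\nabla_X^2+a_q^2\nabla_Y^2+a_pa_q\left(y+y^{-1}\right)\nabla_X\cdot\nabla_Y\,.
\end{equation}
The substitution $s=1/(1+e^{-2\chi})$ gives $ds/\sigma_s=d\chi/\cosh\chi$ and $y=e^{-|\chi-\chi'|}$. Since $\int d\chi/[\cosh\chi\cosh(\chi-w)]=2w/\sinh w$, any function $\phi$ satisfies
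\begin{equation}
\int_0^1\!\!\int_0^1\frac{ds\,dt}{\sigma_s\sigma_t}\,\phi(y)=\pi^2\langle\phi\rangle\,,\qquad
\langle\phi\rangle\equiv\frac{8}{\pi^2}\int_0^1dy\,\frac{-\ln y}{1-y^2}\,\phi(y)\,.
\end{equation}
It follows that
\begin{equation}\label{W2}
\frac12\,\cD\,\E W^2=2\pi\sum_{p,q}z_pz_q\left[f-\frac{a_p^2+a_q^2}{3}\,k+\frac{a_pa_q}{3}\,l\right],
\end{equation}
with $f=\langle h(cy)\rangle$, $k=\langle(1-c^2y^2)^{-1/2}\rangle$ and $l=\langle(y+y^{-1})h'(cy)\rangle$. Subtracting $\frac12(\cD\,\E W)^2$ gives Eq.~(\ref{B}).

To evaluate $k$, put $w=y\cos\theta/\sqrt{1-c^2y^2}$ and $T=\tan\theta$. An integration by parts gives
\begin{equation}
\frac{\pi^2}{8}\,k\cos\theta=\int_0^1\frac{dw\;{\rm artanh}\,w}{w(1+T^2w^2)}
=\frac{\pi^2}{8}-\frac12\int_0^1\frac{dw}{1-w^2}\ln\frac{1+T^2}{1+T^2w^2}\,.
\end{equation}
The subtracted term vanishes at $T=0$ and has the derivative $\arctan T/(1+T^2)$, so it equals $\theta^2/2$. This gives $k$, and $f$ follows from $d(cf)/dc=k$. Finally, $\langle yh'(cy)\rangle=df/dc=(k-f)/c$. Termwise integration of the series for $h'$ gives
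\begin{equation}
\frac{\pi^2}{8}\left\langle(y^{-1}-y)\,h'(cy)\right\rangle
=\sum_{j\ge0}\binom{2j}{j}\frac{4^{-j}c^{2j+1}}{(2j+1)(2j+3)}
=\frac\theta2-\frac{\theta-c\cos\theta}{4c^2}\,.
\end{equation}
Since $y+y^{-1}=2y+(y^{-1}-y)$, this completes Eq.~(\ref{fkl}).

\paragraph{Color factors of the condensate term.} We insert the dipole operator of Eq.~(\ref{H}) at the times $s<t$. In the singlet,
\begin{align}
\left\langle\vec d^{\,a}(t)\cdot\vec d^{\,a}(s)\right\rangle&=\frac23\sum_{j<k}\vec r_{jk}(t)\cdot\vec r_{jk}(s)\,,\nonumber\\
\left\langle\vec d^{\,a}(t)\cdot\big[T_j\cdot T_k,\vec d^{\,a}(s)\big]\right\rangle&=\vec r_{jk}(t)\cdot\vec r_{jk}(s)\,.
\end{align}
The first line follows from $T_i^2=\frac43$ and $T_i\cdot T_j=-\frac23$. In the second line the commutator equals $\vec r_{jk}(s)\,O^a$ with $O^a=[T_j\cdot T_k,T_j^a]$, because $T_j\cdot T_k$ commutes with $T_j^a+T_k^a$. For the third quark $i$, $\langle T_i^aO^a\rangle=\langle[T_j\cdot T_k,T_i\cdot T_j]\rangle=0$. The identity $T^aT^bT^a=-\frac16T^b$ then gives $\langle T_j^aO^a\rangle=-\langle T_k^aO^a\rangle=-\frac32\langle T_j\cdot T_k\rangle=1$.

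A Coulomb exchange therefore contributes its singlet value at all times, and the commutator in addition when it occurs between $s$ and $t$. Through first order in $\alpha_s$,
\begin{equation}\label{PhiG}
\Phi_\cG=-8\tau^3\sum_pG_p\,\cD\,\E\int_{s<t}ds\,dt\;\vec x_p(s)\cdot\vec x_p(t)
\left[1+W-\frac{9\sqrt2}{4}\,z_p\int_s^t\frac{du}{|\vec x_p(u)|}\right].
\end{equation}

\paragraph{The first two terms of Eq.~(\ref{PhiG}).} The double integral is $\frac12|\vec S|^2$ with $\vec S=\int_0^1\vec x_p\,ds$. By rotational invariance, its average is three times the coefficient of $j^2$ in the corresponding average of $e^{\vec j\cdot\vec S}$. Each component of $\vec S$ has variance $\frac1{12}$ and covariance $\frac12c_{pq}\sigma_u^2$ with $\vec x_q(u)$. Thus
\begin{align}
\E\,e^{\vec j\cdot\vec S}&=\exp\left[\frac{j^2}{24}+\frac{a_p}{2}\,\vec j\cdot(\vec\xi+\vec\xi')\right],\nonumber\\
\E\frac{e^{\vec j\cdot\vec S}}{|\vec x_q(u)|}&=\E\,e^{\vec j\cdot\vec S}\;
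U\!\left(\tfrac12c_{pq}\sigma_u^2\,\vec j+a_q[(1-u)\vec\xi+u\vec\xi']\right),
\end{align}
where $\sigma=\sigma_u$ in $U$. Applying $\cD$ to the first line gives $e^{j^2/24}(1+a_p^2j^2/12)$. Its $j^2$ coefficient is $(1+2a_p^2)/24$, which yields $G$ in Eq.~(\ref{AG}). Applying $\cD$ to the second line gives
\begin{equation}
e^{j^2/24}\left[\left(1+\frac{a_p^2j^2}{12}\right)U+\frac{a_pa_q}{6}\,\vec j\cdot\nabla U
+\frac{a_q^2\sigma_u^2}{3}\nabla^2U\right]_{\vec b=c_{pq}\sigma_u^2\vec j/2}.
\end{equation}
The product of the two separate averages cancels in $\ln\cM$. After subtracting it and using Eq.~(\ref{U}), the $j^2$ coefficient is
\begin{equation}
\sqrt{\frac2\pi}\left[-\frac{c_{pq}^2(1-a_q^2)}{24}\,\sigma_u+\frac{a_pa_q(a_pa_q-c_{pq})}{36\,\sigma_u}\right].
\end{equation}
Multiplying by $-24\sqrt2\,\tau^3G_pz_q$ and integrating over $u$ gives the sum over $q$ in Eq.~(\ref{D}).

\paragraph{The last term of Eq.~(\ref{PhiG}).} We condition on $\vec x_p(u)=\vec x$. The paths before and after $u$ are then independent, and their time integrals have the means $\frac u2(\vec x+a_p\vec\xi)$ and $\frac{1-u}{2}(\vec x+a_p\vec\xi')$. With $\nabla^2|\vec x|=\nabla\cdot(\vec x/|\vec x|)=2/|\vec x|$, we obtain
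\begin{equation}
\frac{\sigma_u^2}{4}\,\cD\,\E\frac{(\vec x+a_p\vec\xi)\cdot(\vec x+a_p\vec\xi')}{|\vec x|}
=\frac14\sqrt{\frac2\pi}\left[2\sigma_u^3+\frac{a_p^2}{3}\left(2\sigma_u^3+5\sigma_u\right)\right].
\end{equation}
The integral over $u$ is $\sqrt{2\pi}\,(9+43a_p^2)/768$. Multiplying by $18\sqrt2\,\tau^3G_pz_p$ gives the first term of Eq.~(\ref{D}).

\begin{thebibliography}{99}
\bibitem{Xicc} LHCb collaboration, Phys. Rev. Lett. {\bf 119} (2017) 112001.
\bibitem{Bc1P} LHCb collaboration, {\it Observation of orbitally excited $B_c^+$ states} (2025).
\bibitem{ATLAS} ATLAS collaboration, arXiv:2605.16228.
\bibitem{SVZ} M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. {\bf B147} (1979) 385, 448.
\bibitem{ZH} J. R. Zhang and M. Q. Huang, arXiv:0902.3297.
\bibitem{W11} Z. G. Wang, arXiv:1112.2274.
\bibitem{Jido} D. Jido, N. Kodama and M. Oka, Phys. Rev. {\bf D54} (1996) 4532.
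\bibitem{Aliev} T. M. Aliev, K. Azizi and M. Savci, arXiv:1212.6065, arXiv:1404.2091; Z. Rajabi Najjar, K. Azizi and H. R. Moshfegh, arXiv:2402.14348.
\bibitem{W20} Z. G. Wang, arXiv:2010.08939.
\bibitem{Wu} R. H. Wu, Y. S. Zuo, C. Meng, Y. Q. Ma and K. T. Chao, arXiv:2104.07384.
\bibitem{Vol79} M. B. Voloshin, Nucl. Phys. {\bf B154} (1979) 365; H. Leutwyler, Phys. Lett. {\bf B98} (1981) 447.
\bibitem{Vol95} M. B. Voloshin, Int. J. Mod. Phys. {\bf A10} (1995) 2865.
\bibitem{Oni} A. I. Onishchenko, hep-ph/0005127.
\bibitem{KO} V. V. Kiselev and A. I. Onishchenko, hep-ph/9909337.
\bibitem{BB} J. S. Bell and R. A. Bertlmann, Nucl. Phys. {\bf B177} (1981) 218; Nucl. Phys. {\bf B187} (1981) 285.
\bibitem{QM} W. Roberts and M. Pervin, arXiv:0711.2492; R. N. Faustov and V. O. Galkin, arXiv:2111.07702.
\bibitem{AW} B. Assi and M. L. Wagman, Phys. Rev. {\bf D108} (2023) 096004.
\bibitem{Assi} B. Assi, A. S. Kronfeld, S. Vaiva and M. L. Wagman, arXiv:2607.08817.
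\bibitem{Meinel} S. Meinel, Phys. Rev. {\bf D82} (2010) 114514; Phys. Rev. {\bf D85} (2012) 114510.
\bibitem{Mathur} N. Mathur, M. Padmanath and S. Mondal, arXiv:1806.04151.
\bibitem{Dhindsa} N. S. Dhindsa et al., arXiv:2411.12729.
\bibitem{BL} H. J. Brascamp and E. H. Lieb, Adv. Math. {\bf 20} (1976) 151; K. Ball, Lecture Notes in Math. {\bf 1376} (1989) 251; F. Barthe, Invent. Math. {\bf 134} (1998) 335.
\bibitem{HP} R. L. Hall and H. R. Post, Proc. Phys. Soc. {\bf 90} (1967) 381; J. L. Basdevant, A. Martin and J. M. Richard, Nucl. Phys. {\bf B343} (1990) 60, 69; J. M. Richard, Phys. Rept. {\bf 212} (1992) 1.
\bibitem{Lieb} E. H. Lieb, Phys. Rev. Lett. {\bf 54} (1985) 1987; S. Nussinov and M. A. Lampert, hep-ph/9911532.
\bibitem{IZ} B. L. Ioffe and K. N. Zyablyuk, hep-ph/0207183.
\bibitem{PDG} Particle Data Group, Phys. Rev. {\bf D110} (2024) 030001.
\end{thebibliography}

\end{document}
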